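\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}

\title{Normal Forms for $\CC^+$-Actions on $\CC^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to conjugacy the algebraic $\CC^+$-actions on $\CC^3$ that can be reached from a translation by local slice constructions. This class contains every action with an invariant coordinate, as well as the known actions without one. The ring of invariants of such an action is conjugate to a ring given by a normal word in explicit polynomial operations. Two of these rings are conjugate only if they are conjugate by a diagonal matrix. As applications, every reductive group normalizing such an action is linearizable, and every form of affine three-space carrying such an action is trivial.
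\end{abstract}

\maketitle

\section{Introduction}

An algebraic $\CC^+$-action on $\CC^n$ is the flow of a locally nilpotent derivation of the polynomial ring. The basic problem is to classify these actions up to conjugacy in $\Aut(\CC^n)$. For $n=2$ this was done by Rentschler \cite{Re}: every such derivation is conjugate to $h(y)\,\partial/\partial x$. For $n=3$, Stampfli \cite{St} determined the centralizer of an action, with a view to a classification.

In dimension three much is known about how to \emph{construct} actions. Daigle and Freudenburg \cite{DF} showed that the actions with an invariant coordinate $z$ come from the variables of $\CC(z)[x,y]$. Dasgupta and Gaifullin \cite{DG} obtain all of them by an iterative procedure. Freudenburg \cite{Fr98} found actions without an invariant coordinate, and then introduced the local slice construction \cite{Fr97}, which produces new actions from old ones. Daigle \cite{Da04} interpreted this construction in terms of Danielewski surfaces. To our knowledge it accounts for every example in the literature.

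Much less is known about when two of the resulting actions are \emph{conjugate}. The weighted homogeneous case is treated by Daigle and Russell \cite{DR, Da07}. Certain triangular actions are treated by Moser-Jauslin and Poloni \cite{MP, Po}, whose work shows that continuous moduli appear already there. The general difficulty is that one action arises from many different sequences of constructions, and $\Aut(\CC^3)$ is not understood well enough to compare them directly.

In this article we solve the conjugacy problem for all actions obtained from a translation by finitely many local slice constructions. We show that each of them has a canonical predecessor, and that passing repeatedly to the predecessor leads back to a translation. Recording the steps gives a normal form which is unique up to diagonal matrices.

We do not prove that every $\CC^+$-action on $\CC^3$ belongs to this class. That would follow from a positive answer to Freudenburg's question whether his graph of kernels is connected (see \cite{Fr97, Da04}), and the list below would then be complete. For actions with an invariant coordinate the list is complete unconditionally.

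Two ingredients are adapted from older work. The predecessor is selected by the vanishing of a trace, in the spirit of the Tschirnhausen transformations of Abhyankar and Moh \cite{AM}. The descent near one fibre is modelled on the study of polynomial rings over a discrete valuation ring by Sathaye \cite{Sa}.

\section{Statement of the main results}\label{statement}

Let $B=\CC[x,y,z]$. A \emph{kernel} is the kernel $A$ of a non-zero locally nilpotent derivation of $B$. The derivations with kernel $A$ are the multiples $hD$, $0\neq h\in A$, of one irreducible derivation $D$. The plinth ideal $A\cap D(B)$ has a generator $a$, which defines the \emph{plinth divisor}. An element $r$ with $Dr\in\CC^*a$ is a \emph{minimal local slice}. If $a\in\CC^*$ we call $A$ a \emph{translation}.

\begin{defn}
Let $f\in B\setminus\CC$, $K=\CC(f)$ and $B_K=B\otimes_{\CC[f]}K$. An \emph{edge over $f$} is a triple $(u,v,s)$ in $B_K$ of one of the following types.
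\begin{enumerate}[(I)]
\item $B_K=K[u,v]$ and $s=v$.
\item $B_K=K[u,v,s]$ and $uv=\Phi(s)$ with $\Phi\in K[T]$ monic of degree $d\geq2$.
\end{enumerate}
The rings $K[u]\cap B$ and $K[v]\cap B$ are kernels, the \emph{start} and the \emph{end} of the edge, and we call $f$ a \emph{pivot} of both. A kernel is \emph{reachable} if a sequence of edges joins it to a translation. An action is reachable if its ring of invariants is.
\end{defn}

A local slice construction passes from the start of an edge to its end, so all actions discussed in the introduction are reachable (see subsec.~\ref{edges}).

A \emph{frame} is a triple $(f,u,r)$ such that $\CC[f,u]$ is a reachable kernel, $r$ is a minimal local slice, and one can take
\[
a=\alpha(f)\quad\text{(type I)}\qquad\text{or}\qquad a=\alpha(f)\,u\quad\text{(type II)}
\]
with $\alpha$ monic. In type II we write $\Phi_s$ for the minimal polynomial over $\CC(f)$ of a local slice $s$ modulo $u$.

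Let $c\in\CC$ and $t=f-c$. We denote by $n_c(u)$ the number of components of a general fibre of $u$ on the surface $t=0$. Suppose that $t^m$ divides $Ds$. Modulo $t^m$, the function $s$ is constant on each of these components, and the mean of its values is an element
\[
\tr_c(s)\in\CC(u)[t]/(t^m)
\]
(see subsec.~\ref{traces} for the exact definition). We say that $s$ satisfies the \emph{trace condition for $\alpha$} if, for every root $c$ of $\alpha$ with multiplicity $m$, the polynomial part in $u$ of $\tr_c(s)$ is zero (type I) or independent of $u$ (type II). A frame is \emph{centred} if $r$ satisfies the trace condition for $\alpha$ and, in type II, $\Phi_r$ has no term $T^{d-1}$.

There are two operations on a centred frame $(f,u,r)$.

\smallskip
\emph{The switch.} If $\alpha(f)=f$, replace $(f,u,r)$ by $(u,f,r)$.

\smallskip
\emph{The step with letter $(\beta,H)$.} Here $\beta\in\CC[X]$ is monic and $H\in\CC[X,Y]$ satisfies
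\[
\deg_XH<\deg(\alpha\beta),\qquad \gcd(\beta,\,H-H(X,0))=1 .
\]
In type II we also require $H(X,0)=0$. Put $s=\beta(f)r+H(f,u)$ and replace $(f,u,r)$ by
\[
(f,\,s,\,u)\quad\text{in type I},\qquad (f,\,\Phi_s(s)/u,\,s)\quad\text{in type II}.
\]
Write $(f,u',r')$ for the result. The step is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\alpha\beta$ is not constant;
\item $r'$ satisfies the trace condition for $\alpha\beta$ with respect to $(f,u')$;
\item in type II, if $\alpha\beta=X-c$, then $n_c(u')>n_c(u)$.
\end{enumerate}
The result is then a centred frame of the same type, with $\alpha\beta$ in place of $\alpha$ (Lemma~\ref{admissible}).

\begin{defn}
A \emph{word} $w$ is a finite sequence of admissible steps and switches, applied to the frame $(z,y,x)$, in which every switch is followed by a step. Let $F(w)=(f,u,r)$ be the final frame, $A_w=\CC[f,u]$ and $D_w=\Jac(f,u,\cdot)$. The empty word is \emph{normal}. A non-empty word is \emph{normal} if the following two conditions hold.
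\begin{enumerate}[({N}1)]
\item If $w$ has at most one switch, the roots of the final $\alpha$ have sum zero.
\item If $w$ has no switch, its last letter satisfies $H(X,0)=0$.
\end{enumerate}
\end{defn}

\begin{thm}[cf. subsec.~\ref{proofs}]\label{main}
Every reachable kernel is conjugate to $A_w$ for a normal word $w$. For normal words $w$ and $w'$, the kernels $A_w$ and $A_{w'}$ are conjugate in $\Aut(\CC^3)$ if and only if they are conjugate by a diagonal matrix. In that case $w'$ arises from $w$ by rescaling the coefficients of its letters.
\end{thm}

The next result passes from kernels to actions.

\begin{thm}[cf. subsec.~\ref{proofs}]\label{actions}
Let $w$ be a non-empty normal word and $F(w)=(f,u,r)$.
\begin{enumerate}[i)]
\item Let $q\in A_w$ and $b\in\CC[f]$, with $b=0$ in type II. Then
\[
(f,u,r)\mapsto(f,\;u+\alpha(f)b,\;r+aq)
\]
defines an automorphism of $B$ that commutes with $D_w$. These automorphisms form a group $U_w$.
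\item The stabilizer of $A_w$ in $\Aut(\CC^3)$ is $U_w\rtimes T_w$, where $T_w$ is a group of diagonal matrices.
\item Let $w'$ be normal, $0\neq h\in A_w$ and $0\neq h'\in A_{w'}$. Then $hD_w$ and $h'D_{w'}$ are conjugate if and only if a diagonal matrix conjugates $h'D_{w'}$ to $\psi(h)D_w$ for some $\psi\in U_w$.
\end{enumerate}
\end{thm}

Note that $\psi(h)=h$ in type II. The empty word gives the derivations $h(y,z)\,\partial/\partial x$, which correspond to the polynomials $h$ up to scalars and $\Aut(\CC^2)$.

Following \cite{St}, a \emph{fence} is a divisor whose components are disjoint affine lines. An action has an invariant coordinate if and only if the plinth divisor of its kernel is a fence. These kernels are given by the words without a switch, so we obtain the following.

\begin{cor}\label{fence}
Every irreducible locally nilpotent derivation of $B$ that annihilates a coordinate is conjugate to a scalar multiple of $\Jac(z,P_{k+1},\cdot)$, where
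\[
P_0=x,\qquad P_1=y,\qquad P_{i+1}=\beta_i(z)P_{i-1}+H_i(z,P_i),
\]
and $(\beta_1,H_1),\dots,(\beta_k,H_k)$ is a normal word. The word is unique up to rescaling, and the plinth ideal is generated by $\beta_1\cdots\beta_k$.
\end{cor}

\begin{ex}
For a single letter we have $P_2=\beta(z)x+H(z,y)$. The trace condition says that $\Res_{y=\infty}\,yH^{-l-1}\,d_yH$ vanishes modulo $\beta$ for all $l\geq0$. For $\beta=z^2$ and $H=y^2+z\,k(y)$ this means that $k$ is even. Thus we recover the polynomials $z^2x+y^2+z\,q(y^2)$ studied in \cite{MP}.
\end{ex}

\begin{ex}
Write $*$ for the switch. The word $(X,-Y^2),\,*,\,(X,Y^3)$ gives
\[
f=xz-y^2,\qquad r=fy+z^3,\qquad u=(r^2+f^3)/z=xf^2+2yz^2f+z^5 .
\]
This is Freudenburg's action without invariant coordinate \cite{Fr98}. Appending $*,(1,0)$ repeatedly gives his Fibonacci family. In particular the number of switches, which is a conjugacy invariant, takes every value.
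\end{ex}

\subsection{Applications}
Stampfli writes the centralizer of an action that is not a translation as a semi-direct product of its unipotent part with an algebraic group $R$ of semi-simple elements. For reachable actions, the first application shows that $R$ is linearizable.

\begin{prop}[cf. sec.~\ref{appl}]\label{linear}
A reductive subgroup of $\Aut(\CC^3)$, for instance a finite one, that normalizes a reachable action is linearizable. It is diagonalizable unless the kernel of the action is a translation.
\end{prop}

The second application extends a theorem of Dutta, Gupta and Lahiri \cite{DGL}, which covers the actions with an invariant coordinate.

\begin{prop}[cf. sec.~\ref{appl}]\label{forms}
Let $k\subseteq\CC$ be a field and let $B_0$ be a $k$-algebra with $B_0\otimes_k\CC\simeq B$. If $B_0$ has a non-zero locally nilpotent $k$-derivation whose kernel becomes reachable over $\CC$, then $B_0$ is a polynomial ring over $k$.
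\end{prop}

\section{Some elementary facts}

\subsection{Locally nilpotent derivations}
We use the following facts; see \cite{Fr} for those without another reference.
\begin{enumerate}[(F1)]
\item A kernel $A$ is a polynomial ring in two variables (Miyanishi) and is factorially closed in $B$. An irreducible $p\in A$ is prime in $B$, and $D$ induces a non-zero derivation of $B/pB$.
\item If $A=\CC[f,u]$, then $D\in\CC^*\Jac(f,u,\cdot)$ \cite{Da97}.
\item The plinth ideal is principal \cite{DK}. For a minimal local slice $r$ we have $\ker D^2=A\oplus Ar$ and $B[1/a]=A[1/a][r]$.
\item Over a field $K$ of characteristic zero, the kernel of a non-zero locally nilpotent derivation of $K[x,y]$ is generated by a variable \cite{Re}. The group $\Aut_K K[x,y]$ is generated by the exchange of $x$ and $y$ and the triangular maps (Jung, van der Kulk).
\item If the plinth divisor is a non-empty fence, then $a\in\CC[z]$ for a variable $z$ of $A$, and $z$ is a variable of $B$ (\cite[\S5.3]{St}, based on \cite{Ka}).
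\end{enumerate}

\subsection{Edges}\label{edges}
The \emph{reverse} of an edge $(u,v,s)$ is $(v,u,u)$ in type I and $(v,u,s)$ in type II. The ring $K[u]$ is the kernel of $\partial_v$ in type I and of $\delta=u\partial_s+\Phi'(s)\partial_v$ in type II. Clearing denominators shows that $A=K[u]\cap B$ is a kernel. A suitable $\CC[f]$-multiple of $\partial_u$ is a locally nilpotent derivation of $A$ with kernel $A\cap K$. Hence $f$ is a variable of $A$, by (F4).

The following lemma is essentially due to Daigle \cite{Da04}.

\begin{lem}\label{edgelem}
Let $A=\CC[f,u_0]$ be a kernel and $A_K=K[u_0]$. Then $f$ is a pivot of $A$ if and only if $\deg_{u_0}a\leq1$.
\begin{enumerate}[i)]
\item If $a\in K$, the edges starting at $A$ are the triples $(u,s,s)$ with $K[u]=A_K$ and $s\in K^*r+A_K$.
\item If $\deg_{u_0}a=1$, they are the triples $(u,\Phi_s(s)/u,s)$ with $u\in K^*a$ and $s\in K^*r+A_K$. The field $K[T]/(\Phi_s)$ is the algebraic closure of $K$ in $\Frac(B_K/uB_K)$.
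\end{enumerate}
\end{lem}

\begin{proof}
The plinth ideal of $D$ on $B_K$ is $aA_K$. If it is the unit ideal, then $B_K=A_K[r]$. Conversely, an edge of type I provides a slice.

Let $\deg_{u_0}a=1$, and let $u,s$ be as in ii). Modulo the prime $u$, the derivation $D$ is non-zero and kills $s$, so $s$ is algebraic over $K$. Put $v=\Phi_s(s)/u$. Then $Dv\in K^*\Phi_s'(s)$ is non-zero modulo $u$, so $v$ is transcendental over $K$ modulo $u$. Hence $K[u,v,s]/(u)\to B_K/(u)$ is injective. The two rings agree after inverting $u$, so they are equal. We have $\deg\Phi_s\geq2$, since otherwise $Dv\in K^*$. The last assertion follows from $B_K/(u)=(K[T]/(\Phi_s))[v]$.

Conversely, let $(u,v,s)$ be an edge of type II starting at $A$. Then $\delta$ is irreducible, so $\delta\in K^*D$, and $a$ divides $u=\delta s$. If $a$ were a unit, $B_K/(u)$ would be a polynomial ring over $K$ containing $K[T]/(\Phi)$, which is impossible. So $u\in K^*a$, $s\in K^*r+A_K$ and $\Phi=\Phi_s$.
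\end{proof}

A local slice construction starts from $A=\CC[f,u]$ and an element $s$ with $Ds=P(f)u\neq0$. It replaces $A$ by $K[\Phi_s(s)/u]\cap B$. By the lemma, this is the end of an edge starting at $A$. By (F4), a kernel containing a variable $z$ of $B$ is joined to a translation by edges over $z$, and hence is reachable.

In type II, if $s'=\kappa s+H(u)$, then $\Phi_{s'}(T)=\kappa^d\Phi_s((T-H(0))/\kappa)$. For an edge $e=(u,v,s)$ of type II put $\alpha_e=\Jac(f,u,s)/u\in K^*$. Reversing $e$ changes the sign of $\alpha_e$, because $uv=\Phi(s)$. Replacing $s$ by $s'$ multiplies $\alpha_e$ by $\kappa$. So if $e$ and $e'$ are joined by edges over $f$, then
\begin{equation}\label{kappa}
\Phi_{e'}(T)=\kappa^d\,\Phi_e\bigl((T-\gamma)/\kappa\bigr),\qquad \kappa=\pm\alpha_{e'}/\alpha_e,\quad\gamma\in K .
\end{equation}

\subsection{Traces}\label{traces}
Let $A=\CC[f,u]$ be a kernel, $c\in\CC$ and $t=f-c$. A bar denotes reduction modulo $t$. Let $L$ be the algebraic closure of $\CC(\bar u)$ in $\Frac(B/tB)$. It is the field of constants of $\bar D$, and
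\[
n_c(A):=n_c(u)=[L:\CC(\bar u)] .
\]
By Hensel's lemma, $L$ lifts uniquely to a subfield of $\Lambda=B_{(t)}/(t^m)$ containing $\CC(u)$. The kernel of $D$ on $\Lambda$ is $L[t]/(t^m)$. Indeed, subtract from a constant the lift of its residue, divide by $t$, and use induction on $m$. For $s\in B$ with $t^m\mid Ds$ we define $\tr_c(s)$ to be $1/n_c(u)$ times the trace of $s$ from $L[t]/(t^m)$ to $\CC(u)[t]/(t^m)$.

The latter ring is the direct sum of $\CC[u,t]/(t^m)$ and the elements that vanish at $u=\infty$. The \emph{polynomial part} is the projection to the first summand. By Taylor's formula, this decomposition does not change when $u$ is replaced by $\lambda u+b(f)$. Since $\tr_c(s+q)=\tr_c(s)+q$ for $q\in A$, the Chinese remainder theorem gives the next lemma.

\begin{lem}\label{centred}
Let $(f,u,r_0)$ be a frame, with $\Phi_{r_0}\in\CC[f][T]$ in type II. Then there is an $r$ such that $(f,u,r)$ is centred, and the set of all such elements is $\CC^*r+aA$. \qed
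\end{lem}

\section{Kernels near one fibre of a pivot}\label{local}

In this section $f$ is a pivot and $c\in\CC$ is fixed. Put $t=f-c$, $\OO=\CC[f]_{(t)}$, $B_c=B\otimes_{\CC[f]}\OO$ and $n=n_c$. All edges are over $f$.

\subsection{Integral edges}
An edge $e=(u,v,s)$ is \emph{integral} if $u,v,s$ lie in $B_c$ and have non-constant reductions, and if $\Phi\in\OO[T]$ in type II. Put $\OO[e]=\OO[u,v,s]$. In type II this ring is $\OO[U,V,S]/(UV-\Phi(S))$. Note that $\OO[e]/t\OO[e]\to B/tB$ need not be injective.

We may \emph{rescale} an integral edge. In type II this means passing to $(\varepsilon u,\varepsilon'v,\varepsilon''s+\gamma)$, with units satisfying $\varepsilon\varepsilon'=(\varepsilon'')^d$ and $\gamma\in\OO$. In type I it means applying affine substitutions over $\OO$ to $u$ and $v$ separately.

If $A$ is the start of $e$, then $A\otimes\OO=\OO[u]$, and $s=\beta r+H(u)$ with $\beta\in\OO$ and $H\in\OO[U]$. We call $s$ \emph{minimal} if $\beta$ is a unit. This holds as soon as $\bar s\notin\CC[\bar u]$.

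\begin{defn}
An integral edge is \emph{standard} if $\bar u$ and $\bar s$ are algebraically independent. It is \emph{special} if it has type II and $\bar u,\bar v,\bar s$ lie in a polynomial ring $\CC[\tau]$ such that $\CC(\tau)$ is algebraically closed in $\Frac(B/tB)$, and
\[
\deg\bar u\nmid\deg\bar s,\qquad d\deg\bar s>2\deg\bar u .
\]
\end{defn}

The reverse of a standard edge is standard. If a standard edge starts at $A$, then $t\nmid a$, since otherwise $\bar D$ would kill both $\bar u$ and $\bar s$. If $t\nmid a$, then $n(A)=1$ by (F3).

\begin{lem}\label{inclusion}
Let $e_1=(v,w,\sigma)$ be integral, $0\neq\beta\in\OO$ and $H\in\OO[V]$. Let $(v,u,s^*)$ be the edge with $s^*=\beta\sigma+H(v)$. Then $u$ and $s^*$ lie in the ring $M=\OO[v]+\beta\,\OO[e_1]$. In type II, the polynomial of this edge lies in $\OO[T]$.
\end{lem}

\begin{proof}
In type I we have $u=s^*$. In type II write $H=H(0)+Vh$, and let $\Phi_1$ be the polynomial of $e_1$. The new polynomial is $\beta^d\Phi_1((T-H(0))/\beta)$, and
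\[
u=\beta^dw+\sum_{j=1}^d\beta^{d-j}\,\frac{\Phi_1^{(j)}(\sigma)}{j!}\,v^{j-1}h(v)^j .
\]
The term $j=d$ lies in $\OO[v]$, and all other terms are divisible by $\beta$.
\end{proof}

\subsection{Perturbation of edges}
An edge $(u',v',s')$ is \emph{congruent} to an integral edge $e=(u,v,s)$ if $u'-u$, $v'-v$ and $s'-s$ lie in $t\,\OO[e]$ and, in type II, the two edges have the same polynomial. It is then integral and has the same reductions as $e$. The next lemma is the key to the descent.

\begin{lem}\label{perturb}
Let $e=(u,v,s)$ and $e_1=(v,w,\sigma)$ be integral edges with $\sigma$ minimal. If $(u',v',s')$ is congruent to $e$, then there is an edge $(v',w',\sigma')$ congruent to $e_1$.
\end{lem}

\begin{proof}
Let $s^*$ and $s'^*$ be the last entries of the reverses of $e$ and $(u',v',s')$. As $\sigma$ is minimal, $s^*=\beta\sigma+H(v)$ with $0\neq\beta\in\OO$ and $H\in\OO[V]$. Put $R=\OO[e_1]$ and $M=\OO[v]+\beta R$. By Lemma~\ref{inclusion} we have $\OO[e]\subseteq M$, so $v'-v\in tM$. Hence $M=\OO[v']+\beta R+tM$. We iterate this equality and use $t^NM\subseteq\beta R$ for large $N$. This gives
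\[
M=\OO[v']+\beta R .
\]
The element $s'^*-\beta\sigma-H(v')$ lies in $tM$, so it equals $t\,k(v')+t\beta b$ with $k\in\OO[V]$ and $b\in R$. With $\sigma'=\sigma+tb$ and $H'=H+tk$ we obtain
\[
s'^*=\beta\sigma'+H'(v').
\]
In type I, $(v',\sigma',\sigma')$ is the required edge.

In type II, Lemma~\ref{edgelem} shows that $\sigma'$ defines an edge with first entry $v'$. Its polynomial is $\Phi_1(T+\varepsilon)$, where $\varepsilon=(H'(0)-H(0))/\beta\in K$. Thus $\Phi_1(\sigma'+\varepsilon)\in v'B_K$. Now $R[1/t]=B_K$, and $v'$ is non-zero in the domain $R/tR$. So $v'B_K\cap R=v'R$.

Let $j\geq0$ be minimal with $t^j\varepsilon\in\OO$. Then $t^{jd}\Phi_1(\sigma'+\varepsilon)$ lies in $v'R$, so it vanishes in
\[
R/(t,v)=\CC[W,S]/(\bar\Phi_1(S)).
\]
If $j>0$, its image in this ring is a non-zero constant, which is absurd. So $\varepsilon\in\OO$, and $\bar\Phi_1(S)$ divides $\bar\Phi_1(S+\bar\varepsilon)$. This forces $\bar\varepsilon=0$.

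Replace $\sigma'$ by $\sigma'+\varepsilon$. The polynomial of the edge is now $\Phi_1$, and $w'=\Phi_1(\sigma')/v'$ lies in $R$. In $R/tR$ we have $vw'=\Phi_1(\sigma)=vw$, so $w'-w\in tR$.
\end{proof}

\subsection{Chains}
We work in one of two situations. In the first, a \emph{bottom edge} is any standard edge. In the second, a special edge $e_*$ is fixed, and a bottom edge is an integral edge which, after rescaling, has the same polynomial and the same reductions as $e_*$.

\begin{defn}
A \emph{chain of length $k$} for a kernel $A$ is a sequence of integral edges $e_i=(u_i,v_i,s_i)$, $0\leq i\leq k$, such that $e_0$ is a bottom edge, $e_i$ ends where $e_{i-1}$ starts, $e_k$ starts at $A$, and
\[
n(u_0)<n(u_1)<\dots<n(u_k).
\]
\end{defn}

After rescaling we may assume that $v_i=u_{i-1}$.

\begin{lem}\label{degrees}
Given a chain, there is a polynomial ring $\CC[\tau]$, with $\CC(\tau)$ algebraically closed in $\Frac(B/tB)$, that contains $\bar u_0$ and the reductions of $\OO[e_i]$ for all non-standard $e_i$. We have $n(u_i)=\deg\bar u_i$, and every $s_i$ is minimal. For $i\geq1$ the edge $e_i$ is not standard, and $\deg\bar s_i<\deg\bar u_i$.
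\end{lem}

\begin{proof}
If $e_0$ is standard, take $\tau=\bar u_0$. Otherwise use the ring given by $e_*$. In both cases $\bar s_0\notin\CC[\bar u_0]$, so $s_0$ is minimal.

Let $i\geq1$. Then $e_i$ is not standard, because $n(u_i)>1$. By induction $s_{i-1}$ is minimal, so Lemma~\ref{inclusion} gives $\OO[e_i]\subseteq\OO[u_{i-1}]+\beta\,\OO[e_{i-1}]$. If $e_{i-1}$ is standard, then $\beta$ is not a unit, since otherwise $e_i$ would be standard. In every case $\OO[e_i]$ reduces into $\CC[\tau]$.

In type I we have $\bar s_i=\bar u_{i-1}$. In type II we have $d\deg\bar s_i=n(u_i)+n(u_{i-1})$. In both cases $0<\deg\bar s_i<\deg\bar u_i$, and so $s_i$ is minimal.
\end{proof}

Applying Lemma~\ref{perturb} from the top downwards, we get:

\begin{cor}\label{perturbchain}
An edge congruent to the last edge of a chain is the last edge of a chain of the same length, with the same reductions. \qed
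\end{cor}

\begin{prop}\label{neighbour}
Let $e=(u,v,s)$ be the last edge of a chain of length $k$. Let $0\neq\beta\in\OO$ and $h\in\OO[U]$ be not both divisible by $t$. Then the edge $e'=(u,v',s')$ with $s'=\beta s+uh(u)$ is integral, and its end has a chain. Moreover:
\begin{enumerate}[i)]
\item if $e$ is standard and $\beta$ is a unit, then $n(v')=1$;
\item if $k\geq1$ and $\bar h=0$, then $n(v')<n(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{inclusion}, $v'$ and $s'$ lie in $\OO[u]+\beta\,\OO[e]$. If $e$ is standard and $\beta$ is a unit, then $e'$ is standard, and its reverse is a chain of length $0$. We exclude this case from now on. Then $\bar v',\bar s'\in\CC[\tau]$. Put $n=\deg\bar u$. If $e$ is not standard, put $\rho=\deg\bar s$, so that $n\nmid\rho$.

\textbf{The case $\bar h=0$.} Here $\beta$ is a unit, and $e'$ is congruent to $e$ after rescaling. If $k\geq1$, Corollary~\ref{perturbchain} gives a chain ending with $e'$. Removing $e'$ leaves a chain for the end of $e'$, and $n(v')=n(v)<n$. If $k=0$, then $e$ is special and $\deg\bar v'=d\rho-n>n$. So we may append the reverse of $e'$ to the chain.

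\textbf{The case $\bar h\neq0$.} The degree of $\bar u\,\bar h(\bar u)$ is a positive multiple of $n$, so its leading term cannot cancel against $\bar\beta\bar s$. Hence $\rho'=\deg\bar s'\geq n$, and $\rho'\geq\rho$ if $\beta$ is a unit. The degree of $\bar v'$ is $\rho'$ in type I and $d\rho'-n$ in type II. It is at least $n$, so $e'$ is integral. If it exceeds $n$, we append the reverse of $e'$ to the chain.

It remains to treat $\deg\bar v'=n$. Then $\rho'=n$, the polynomial $\bar h$ is a constant $h_0\neq0$, and the type is I, or II with $d=2$. If $\beta$ is a unit, then $k\geq1$, because a special edge with $d=2$ has $\rho>n$.

Let $e^\circ=(u,v^\circ,s^\circ)$ be the edge with $s^\circ=\beta s+h_0u$. It is integral, and $e'$ is congruent to it. We construct an edge $e''$ from $v^\circ$ to $v$. In type I take $e''=(v^\circ,v,v)$. In type II translate $s$ so that $uv=s^2-\Delta$ with $\Delta\in\OO$. Then
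\[
v^\circ=\beta^2v+2\beta h_0s+h_0^2u,\qquad v^\circ v=(h_0s+\beta v)^2-h_0^2\Delta,
\]
and we take $e''=(v^\circ,v,h_0s+\beta v)$.

If $\beta$ is not a unit, $e''$ is congruent to $e$ after rescaling. If $\beta$ is a unit, then $k\geq1$ and $n(v^\circ)=n>n(v)$, so $e''$ can replace $e$ in the given chain. In both cases $e''$ is the last edge of a chain. Lemma~\ref{perturb}, applied to $e^\circ$, $e''$ and $e'$, gives an edge with first entry $v'$ that is congruent to $e''$. By Corollary~\ref{perturbchain} it is the last edge of a chain.
\end{proof}

\section{Structure theorems for reachable kernels}

\subsection{Bases}
We call a kernel a \emph{line} if $a$ is a variable of $A$. We call it a \emph{cross} if $A=\CC[f,u]$ with $a=fu$.

By Lemma~\ref{edgelem}, both $f$ and $u$ are pivots of a cross. Let $L_f$ be the algebraic closure of $\CC(u)$ in $\Frac(B/fB)$. It is generated over $\CC(u)$ by $r$. Put
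\[
n_f=[L_f:\CC(u)],\qquad \rho_f=\min_{p\in\CC[u]}[L_f:\CC(r+p)],
\]
and define $n_u$ and $\rho_u$ symmetrically. The edges over $f$ have $d=n_u$.

\begin{defn}
A \emph{base} for $f$ is a kernel $A_*=\CC[f,u_*]$ together with an edge $e_*=(u_*,v_*,s_*)$ over $f$, with entries in $B$, of one of the following kinds.
\begin{enumerate}
\item[(B0)] $e_*$ has type I and is standard at every $c$.
\item[(B1)] $e_*$ has type II and is standard at every $c$. Moreover, $K[T]/(\Phi_*)=\CC(\sigma)$ with $f,T\in\CC[\sigma]$.
\item[(B2)] $e_*$ has type II, is standard at every $c\neq0$, and is special at $0$. Again $K[T]/(\Phi_*)=\CC(\sigma)$ with $f,T\in\CC[\sigma]$. Moreover, $A_*$ is a cross with $a=fu_*$, the polynomial $\Phi_*$ reduces to $T^d$ modulo $f$, the element $f$ divides $T^{n_f}$ in $\CC[\sigma]$, and $\rho_f\rho_{u_*}\geq4$.
\end{enumerate}
\end{defn}

The kernel $A_*$ is a translation in case (B0) and a line in case (B1). The \emph{component} of a base is the set of kernels joined to $A_*$ by edges over $f$. Chains at $c$ are taken with standard bottom edges, except at $c=0$ in case (B2), where they refer to $e_*$.

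\begin{prop}\label{component}
Let $A$ belong to the component of a base for $f$.
\begin{enumerate}[i)]
\item $A$ has a chain at every $c$. We can write $A=\CC[f,u]$ with $a=\alpha(f)$ in case (B0), and with $a=\alpha(f)u$ and $\Phi_r\in\CC[f][T]$ otherwise.
\item For coprime $0\neq\beta\in\CC[f]$ and $h\in A$, the edge $(u,v,s)$ with $s=\beta r+uh$ is integral at every $c$, and its end is $\CC[f,v]$.
\item Let $r$ be centred, and let $A^-$ be the end of the edge with $s=r$. If $A$ has a chain of positive length at $c$, then $n_c(A^-)<n_c(A)$. If $n_c(A)=1$, then $n_c(A^-)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel $A_*$ has a chain of length $0$ at every $c$. Suppose that $A=\CC[f,u_0]$ has a chain at every $c$.

In type II write $a=\alpha(f)u$ with $u=p(f)u_0+q(f)$ and $p,q$ coprime. At each $c$, the element $u$ is a unit multiple of the first entry of the last edge of the chain, whose reduction is non-constant. So $p$ has no root, and $A=\CC[f,u]$.

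At each $c$ we may assume that the last edge of the chain is $(u,v_k,s_k)$. As $s_k$ is minimal, $r=\varepsilon s_k+H(u)$ with $\varepsilon\in\OO^*$ and $H\in\OO[U]$. In type II this shows $\Phi_r\in\OO[T]$ for every $c$, so $\Phi_r\in\CC[f][T]$. It also shows that the edge in ii) is, up to rescaling, one of the edges of Proposition~\ref{neighbour}. So it is integral at every $c$, and its end has a chain at every $c$. Since $v\in B$ is non-constant modulo every $f-c$, we get $K[v]\cap B=\CC[f,v]$.

By Lemma~\ref{edgelem}, every kernel joined to $A$ by an edge over $f$ is the end of an edge as in ii). Thus i) and ii) follow by induction.

For iii), let $k\geq1$. Then $\deg\bar s_k<\deg\bar u$. The trace of $\bar s_k$ from $\CC(\tau)$ to $\CC(\bar u)$ is a polynomial in $\bar u$ of degree less than one, hence a constant. As $r$ is centred, $\bar H$ is constant, and Proposition~\ref{neighbour}~ii) applies. If $n_c(A)=1$, the chain is a single standard edge, and Proposition~\ref{neighbour}~i) applies.
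\end{proof}

\subsection{Changing the pivot}

\begin{lem}\label{line}
Let $A=\CC[z,f]$ be a line with $a=z$. Then $A$ is a base of kind (B1) for $f$. The frame $(z,f,r)$ is centred if and only if $(f,z,r)$ is centred.
\end{lem}

\begin{proof}
By (F5), $A$ lies in the component of a base of kind (B0) for $z$. Its chain at $z=0$ has positive length. So the reductions of $f$ and $r$ modulo $z$ lie in $\CC[\tau]$, by Lemma~\ref{degrees}. By Lemma~\ref{edgelem} they generate $\CC(\tau)$. Hence $\Phi_r\in\CC[f][T]$. The edge $(z,\Phi_r(r)/z,r)$ over $f$ is standard at every $c$, by (F3). Finally, $\tr_0(r)$ is $-1/d$ times the coefficient of $T^{d-1}$ in $\Phi_r$.
\end{proof}

In case (B2), every kernel of the component has $n_0\geq2$, so its polynomial $\alpha$ vanishes at $0$. In case (B1) we may translate $f$. So a cross in such a component can be written with $a=fu$.

\begin{lem}\label{cross}
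Let $A=\CC[f,u]$ be a cross with $a=fu$ in the component of a base for $f$.
\begin{enumerate}[i)]
\item We have $\rho_f\rho_u\geq4$. The frame $(f,u,r)$ is centred if and only if $(u,f,r)$ is centred.
\item If the chain of $A$ at $0$ has positive length, then $n_u\rho_f<2n_f$, and $A$ is a base of kind (B2) for $u$.
\item Otherwise the base has kind (B2), and an automorphism of $B$ fixes $f$ and maps $u$ into $\CC^*u_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=n_u$ and $n=n_f$. Let $\Psi_r$ be the minimal polynomial of $r$ modulo $f$ over $\CC(u)$. Let $e_0,\dots,e_k$ be a chain at $0$.

i) Compare the edge $(u,v,r)$ with $e_*$ by \eqref{kappa}. We have $\kappa\in\CC^*f$ in case (B1) and $\kappa\in\CC^*$ in case (B2). The second coefficients of the two polynomials show that $\gamma\in\CC[f]$. After scaling $r$ and adding an element of $\CC[f]$, the class of $r$ modulo $u$ is therefore $fT\in\CC[\sigma]$ in case (B1) and $T\in\CC[\sigma]$ in case (B2). In both cases
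\begin{equation}\label{divis}
\Phi_r\equiv T^d \pmod f,\qquad f\mid r^n\ \text{ in }\CC[\sigma].
\end{equation}
In case (B2) we use here that $n\geq n_0(A_*)$.

Modulo $f$ we get $\bar u\bar v=\bar r^d$ in $\CC[\tau]$. So $\bar r$ vanishes at all zeros of $\bar u$, and $\Psi_r\equiv T^n$ modulo $u$. The mean of the roots of $\Phi_r$ is a polynomial in $f$, and the mean of the roots of $\Psi_r$ is a polynomial in $u$. Both vanish at $0$. After adding any element of $A$ to $r$, they still have equal values at $0$. Hence each of the two frames is centred exactly when both polynomials are zero.

In case (B1), choose an element of $T+\CC[f]$ of least degree in $\sigma$. This degree is positive and not divisible by $d=\deg f$. It follows that $\rho_u\geq d+1$, which suffices if $d\geq3$. If $d=2$, we use that $k\geq1$. Then $2\rho_f=n(u_k)+n(u_{k-1})\geq3$, so $\rho_f\geq2$.

In case (B2), $\rho_u$ is the same as for $A_*$. Since $e_0$ has the polynomial $\Phi_*$ after rescaling, \eqref{kappa} and the discriminants show that $\alpha_{e_0}$ has order one at $0$. The same holds for $\alpha_{e_k}$, as $s_k$ is minimal. Each passage from $e_{i-1}$ to $e_i$ multiplies $\alpha_e$ by an element $\pm\beta$ of $\OO$, so all these $\beta$ are units. As $\deg\bar u_{i-1}\nmid\deg\bar s_{i-1}$, we get $\deg\bar s_i\geq\deg\bar s_{i-1}$. Hence $\rho_f=\deg\bar s_k$ is at least the corresponding number for $A_*$.

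ii) We have $d\rho_f=n+n(u_{k-1})<2n$. By i),
\[
n\rho_u>d\rho_f\rho_u/2\geq2d .
\]
Add to $r$ an element of $f\CC[f]$ such that $r$ has degree $\rho_u$ in $\sigma$. This preserves $\Psi_r$ and \eqref{divis}, and $d\nmid\rho_u$.

Consider the edge $(f,\Psi_r(r)/f,r)$ over $u$. It is standard away from $u=0$, by (F3). At $u=0$ its reductions are the polynomials $f$, $r^n/f$ and $r$ in $\sigma$, so it is special there. The remaining conditions of (B2) hold with $\tau$ in place of $\sigma$, because $\Psi_r\equiv T^n$ modulo $u$ and $\bar u\mid\bar r^d$.

iii) Here $k=0$. As $\alpha(0)=0$, the edge $e_0=(u_0,v_0,s_0)$ is not standard, so the base has kind (B2). Rescale $e_0$ so that it has the polynomial and the reductions of $e_*$. Then $\alpha_{e_0}\in\CC^*f$ by \eqref{kappa}. Hence $s_0=\kappa r+H(u)$ with $\kappa\in\CC^*$ and $H\in\OO[U]$. The second coefficients of $\Phi_r$ and $\Phi_*$ give $H(0)\in\CC[f]$.

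So we can choose the minimal local slice $r$, and scale $u$, such that $\Phi_r=\Phi_*$, $\bar r=\bar s_*$ and $\bar u=\bar u_*$. Then $\Psi_r$ is also the minimal polynomial of $\bar s_*$ over $\CC(\bar u_*)$. As $f$ and $u$ are algebraically independent in the factorially closed subring $A$, non-zero polynomials in $f$ are coprime in $B$ to non-zero polynomials in $u$. Lemma~\ref{edgelem} now gives
\[
B=\CC(f)[u,r,\Phi_r(r)/u]\ \cap\ \CC(u)[f,r,\Psi_r(r)/f].
\]
The same formula holds for $(f,u_*,s_*)$. Therefore the field automorphism $(f,u,r)\mapsto(f,u_*,s_*)$ preserves $B$.
\end{proof}

\subsection{The parent of a kernel}
We identify pivots that differ by an affine substitution. Lemma~\ref{edgelem} gives the pivots of the kernels met so far.
\begin{itemize}
\item For a translation, they are all variables of $A$.
\item If $a=\alpha(z)$ with $\deg\alpha\geq2$, the only pivot is $z$.
\item For a line with $a=z$, they are $z$ and the elements $f$ with $A=\CC[z,f]$.
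\item If $a=\alpha(f)u$ with $\deg\alpha\geq2$, the only pivot is $f$.
\item For a cross with $a=fu$, they are $f$ and $u$.
\end{itemize}
For the third item, note that a variable of the form $p(f)u_0+q(f)$ with $p\neq0$ has $p\in\CC^*$, since all its fibres are irreducible.

The \emph{distinguished} pivot is $z$ in the second and third cases, and $f$ in the fourth. For a cross, we call $f$ distinguished if $n_u\rho_f<2n_f$. If $\rho_f\rho_u\geq4$, this inequality cannot hold together with the symmetric one.

Let $(f,u,r)$ be a centred frame with $f$ distinguished. The end of the edge over $f$ with last entry $r$ is called a \emph{parent} of $\CC[f,u]$. By Lemma~\ref{centred}, any two parents differ by an automorphism $\exp(qD)$ with $q\in A$.

\begin{thm}\label{parent}
Let $A$ be reachable.
\begin{enumerate}[i)]
\item For every pivot $f$ of $A$, after translating $f$, the kernel $A$ lies in the component of a base for $f$.
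\item If $A$ is not a translation, it has exactly one distinguished pivot.
\item Passing repeatedly to a parent leads to a translation.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal S_0$ be the set of kernels that contain a variable of $B$. It is the union of the components of the bases of kind (B0). Let $\mathcal S_1$ be the union of the components of the bases given by Lemma~\ref{line}. For $j\geq1$, let $\mathcal S_{j+1}$ be the union of the components of the bases obtained by Lemma~\ref{cross}~ii) from crosses in the components that make up $\mathcal S_j$. All these sets are stable under $\Aut(B)$.

Let $A$ lie in one of these components, with pivot $f$, and let $f'$ be another pivot of $A$. We claim that $A$ lies in one of these components for $f'$ too. By Proposition~\ref{component} and the list above, $A$ is a translation, a line or a cross.

For a translation, $f'$ is a variable of $B$. For a line, use (F5) and Lemma~\ref{line}. For a cross as in Lemma~\ref{cross}~ii), the claim holds by construction. For a cross as in Lemma~\ref{cross}~iii), an automorphism carries $A$ and $f'$ to $A_*$ and the pivot $u_*$. For this pivot, $A_*$ lies in a component of the preceding $\mathcal S_j$. This proves the claim.

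Thus $\bigcup_j\mathcal S_j$ is closed under all edges, so it is the set of reachable kernels. This proves i). Statement ii) needs proof only for crosses. It follows from Lemma~\ref{cross}~i) and ii), since a cross as in iii) is conjugate to one as in ii) with the pivots exchanged.

We prove iii) for $A\in\mathcal S_j$ by induction on $j$. Call a kernel of the component \emph{terminal} if it has a chain of length $0$ at every $c$. A terminal kernel is a translation if $j=0$, and a line if $j=1$. For $j\geq2$ it is a cross, since $\alpha_{e_0}$ has order one at $0$, and it is conjugate to $A_*\in\mathcal S_{j-1}$. For a non-terminal kernel, $f$ is distinguished, and the parent is the kernel $A^-$ of Proposition~\ref{component}~iii).

By that proposition, the sum of the numbers $n_c-1$ over the points $c$ where $e_*$ is standard decreases strictly until it is zero, and then remains zero. After that, in case (B2), the number $n_0$ decreases strictly until the kernel is terminal. So we reach a translation or a kernel in $\mathcal S_{j-1}$.
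\end{proof}

\subsection{Frames and words}
By Lemmas~\ref{line} and~\ref{cross}, the switch of a centred frame is a centred frame.

\begin{lem}\label{admissible}
A step applied to a centred frame $(f,u,r)$ is admissible if and only if its result $(f,u',r')$ is a centred frame with distinguished pivot $f$. The polynomial of the new frame is $\alpha\beta$, and $\CC[f,u]$ is a parent of $\CC[f,u']$.
\end{lem}

\begin{proof}
By Proposition~\ref{component}, $\CC[f,u']$ is a kernel, and $r'$ is non-constant modulo every $f-c$. Up to a constant, $\Jac(f,u',r')$ equals $(\alpha\beta)(f)$ in type I and $(\alpha\beta)(f)\,u'$ in type II. In type II, $\Phi_{r'}(T)=\beta^d\Phi_r(T/\beta)$ has no term $T^{d-1}$.

Assume (A2). If $r'$ were not minimal at a root $c$ of $\alpha\beta$, then $\bar r'$ would lie in $\CC[\bar u']$. It would equal its own trace, and so be constant, a contradiction. Hence $(f,u',r')$ is a centred frame with polynomial $\alpha\beta$. Conversely, a centred frame satisfies (A2).

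The pivot $f$ is distinguished exactly when $\alpha\beta$ is non-constant and, for a cross, the chain at the root $c$ has positive length. In the latter case $n_c(u)<n_c(u')$, by Proposition~\ref{component}~iii). Conversely, this inequality gives $d\deg\bar r'=n_c(u)+n_c(u')<2n_c(u')$, so $f$ is distinguished.
\end{proof}

Let $\mathcal F$ consist of the coordinate systems of $B$ and of the centred frames $(f,u,r)$ with distinguished pivot $f$, subject to one normalization. If the base for $f$ has kind (B2), we require that the crosses of its component lie over $f=0$. The kind of the base is well defined: only in case (B0) do the edges have type I, and only in case (B1) do they have type II while the component contains a line.

\begin{prop}\label{words}
Every $F(w)$ lies in $\mathcal F$. For every $F\in\mathcal F$ there are a unique word $w$ and a unique $\varphi\in\Aut(B)$ with $F=\varphi(F(w))$. Multiplying the entries of $F$ by scalars multiplies $\varphi(x),\varphi(y),\varphi(z)$ by scalars and rescales the coefficients of $w$.
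\end{prop}

\begin{proof}
The first claim follows from Lemmas~\ref{admissible}, \ref{line} and~\ref{cross}~ii). These also show that a non-empty word has no switch, one switch, or at least two switches, according as the final base has kind (B0), (B1) or (B2).

For the second claim we use induction on the number of parents needed to reach a translation. This number is finite by Theorem~\ref{parent}, and it is well defined because any two parents are conjugate. Coordinate systems correspond to the empty word.

Let $F=(f,v,s)$ be any other element of $\mathcal F$. Suppose that $F$ arises by a step from a centred frame $F'=(f,u,r)$. Then necessarily $u=s$ in type I and $u=\Phi_s(s)/v$ in type II. Define $u$ by these formulas, so that $A'=\CC[f,u]$ is a parent. Let $a'$ generate its plinth ideal, with polynomial $\alpha'$. Put $s^*=v$ in type I and $s^*=s$ in type II.

Choose $r$ such that $(f,u,r)$ is centred, and write
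\[
s^*=\beta(f)\,r+H(f,u).
\]
By Lemma~\ref{centred}, $r$ is determined up to $\CC^*r+a'A'$. In type II we have $H(X,0)=0$, because neither $\Phi_s$ nor $\Phi_r$ has a term $T^{d-1}$. Hence exactly one choice of $r$ makes $\beta$ monic and $\deg_XH<\deg(\alpha'\beta)$. The coprimality condition holds because $s^*$ is non-constant modulo every $f-c$.

Thus $F$ arises by a step from exactly one centred frame $F'$, with exactly one letter. The step is admissible by Lemma~\ref{admissible}.

If $A'$ is a translation, or if $f$ is distinguished for $A'$, then $F'\in\mathcal F$. Otherwise $A'$ is a line with $a'=u$, or a cross whose distinguished pivot is $u$. In the latter case $a'=fu$, by our normalization. In both cases $F'$ is the switch of $(u,f,r)$, and $(u,f,r)\in\mathcal F$. These alternatives exclude each other. Steps and switches commute with automorphisms of $B$, so existence and uniqueness follow by induction.

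Finally, multiplying the entries of $F$ by scalars multiplies the entries of $F'$ by scalars and rescales the letter. The last claim follows by the same induction.
\end{proof}

\subsection{Proof of the main results}\label{proofs}
Let $A$ be reachable and not a translation. By Theorem~\ref{parent} and Lemma~\ref{centred}, it has a frame $F=(f,u,r)$ in $\mathcal F$. Its other frames in $\mathcal F$ are exactly the triples
\[
(\nu f+c,\ \lambda u+b(f),\ \mu r+aq),\qquad \nu,\lambda,\mu\in\CC^*,\quad q\in A,
\]
where $b=0$ in type II, and $c=0$ if the word has at least two switches. We determine how $q$, $b$ and $c$ affect the word.

Replacing $r$ by $r+aq$ amounts to applying $\exp(qD)$, with $D$ scaled so that $Dr=a$. It does not change the word.

In type I, let $(\beta,H)$ be the last letter and let $(f,r,r')$ be the preceding frame, with polynomial $\alpha'$. Then $\alpha=\alpha'\beta$. Write $b=\alpha b_1+b_0$ with $\deg b_0<\deg\alpha$. We get
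\[
u+b=\beta\,(r'+\alpha'b_1)+(H+b_0)(f,r).
\]
By the previous paragraph, $(f,r,r'+\alpha'b_1)$ has the same word as $(f,r,r')$. So replacing $u$ by $u+b$ changes the word only by adding $b_0$ to the last $H$.

Consequently (N1) can be achieved by a unique choice of $c$. After that, (N2) can be achieved by a choice of $b$ that is unique modulo $\alpha$. Hence $A$ has a frame whose word is normal, and $A$ is conjugate to $A_w$ for a normal word $w$.

Now let $F(w)=(f,u,r)$ with $w$ normal and non-empty. Both normality conditions are stable under rescaling. So the frames of $A_w$ with a normal word are
\begin{equation}\label{normalframes}
(\nu f,\ \lambda(u+\alpha b),\ \mu(r+aq)),\qquad b\in\CC[f],\quad q\in A_w,
\end{equation}
with $b=0$ in type II. The word of \eqref{normalframes} does not depend on $b$ and $q$.

Take $\nu=\lambda=\mu=1$. By Proposition~\ref{words}, \eqref{normalframes} is then the image of $F(w)$ under an automorphism $\psi$. It fixes $a$ and preserves $A_w$. So $\psi D_w\psi^{-1}$ is an irreducible derivation with kernel $A_w$ that agrees with $D_w$ on $\psi(r)$. Hence it equals $D_w$. This proves Theorem~\ref{actions}~i).

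Let $w'$ be normal and let $\varphi(A_{w'})=A_w$. Then $\varphi(F(w'))$ has the form \eqref{normalframes}. So there is a $\psi\in U_w$ with
\[
\psi^{-1}\varphi(F(w'))=(\nu f,\lambda u,\mu r).
\]
By Proposition~\ref{words}, $\psi^{-1}\varphi$ is a diagonal matrix and $w'$ is a rescaling of $w$. Since only the empty word gives a translation, this proves Theorem~\ref{main}. As $\psi$ commutes with $D_w$, it also proves Theorem~\ref{actions}~iii).

Finally, let $T_w$ be the group of automorphisms that multiply each entry of $F(w)$ by a scalar. It consists of diagonal matrices, by Proposition~\ref{words}. The case $w'=w$ shows that the stabilizer of $A_w$ is $U_wT_w$. The subgroup $U_w$ is the kernel of the homomorphism $\varphi\mapsto(\nu,\lambda,\mu)$, which is injective on $T_w$. This proves Theorem~\ref{actions}~ii).

The kernels that contain a variable are those in the components of kind (B0). They correspond to the words without a switch, and Corollary~\ref{fence} follows. \qed

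\section{Applications}\label{appl}

\begin{proof}[Proof of Proposition~\ref{linear}]
The reductive group $G$ preserves the kernel $A$ of the action. Suppose first that $A$ is a translation. Then $G$ preserves $A\subseteq A\oplus\CC r$, so we may take $r$ semi-invariant. The action of $G$ on the plane $\operatorname{Spec}A$ is linearizable \cite{Kam79}, and $B=A[r]$.

Otherwise we may assume that $A=A_w$, with $w$ normal and $F(w)=(f,u,r)$. By \eqref{normalframes}, $f$ is semi-invariant. In type II so is $u$. In type I, $G$ preserves $\alpha\CC[f]\subseteq\CC u\oplus\alpha\CC[f]$, so $u+\alpha\CC[f]$ contains a semi-invariant. In the same way, $r+aA$ contains a semi-invariant. By Theorem~\ref{actions}~i), these three semi-invariants form the frame $\psi(F(w))$ for some $\psi\in U_w$. Thus $\psi^{-1}G\psi\subseteq T_w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{forms}]
The group $\Aut(\CC/k)$ acts on $B=B_0\otimes_k\CC$. A subspace that is stable under this action is defined over $k$. Pivots, distinguished pivots and centred frames are defined in ring-theoretic terms, so they are respected by the action.

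Let $A$ be a reachable kernel that is defined over $k$ and is not a translation. Let $(f,u,r)$ be a centred frame with $f$ distinguished. The subspace $\CC+\CC f$ is stable, so we may choose $f\in B_0$. The subspace $\CC u+\CC[f]$ in type I, or $\CC u$ in type II, is stable, so we may choose $u\in B_0$. By Lemma~\ref{centred}, the subspace $\CC r+aA$ is stable, so we may choose $r\in B_0$. The corresponding parent is then defined over $k$.

By Theorem~\ref{parent} we arrive at a translation $A$ that is defined over $k$. It has a slice $r\in B_0$, and so $B_0=(A\cap B_0)[r]$. The algebra $A\cap B_0$ is a form of the polynomial ring in two variables. It is therefore a polynomial ring, by Kambayashi's theorem \cite{Kam75}.
\end{proof}

\end{document}
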